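\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wM}{\widetilde{M}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Sign}{Sign}

\begin{document}

\title{A linear bound on Pachner moves relating geometric triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Geometric triangulation, Pachner moves, shellability, rho invariant}
\subjclass[2020]{Primary 57Q15, 57Q25}

\begin{abstract}
We show that two geometric triangulations of a closed hyperbolic, spherical or Euclidean manifold are related by a number of Pachner moves that is linear in the number of simplexes. No preliminary subdivision is needed in any dimension. For hyperbolic manifolds the bound is also linear in the ratio of edge length to injectivity radius (the latter capped at $1$), and it is optimal up to a constant in every even dimension greater than two. We also construct geometric triangulations of a flat $4$-torus that are exponentially many moves apart, so no polynomial bound in the number of simplexes alone is possible.
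\end{abstract}

\maketitle

\section{Introduction}

Pachner \cite{Pac} proved that any two triangulations of a closed PL manifold are joined by a finite sequence of local changes, called Pachner or bistellar moves. An explicit bound on the length of this sequence gives a test for PL homeomorphism. Mijatovi\'c \cite{Mij} found a bound of exponential type for the $3$-sphere. In dimension five and above, Nabutovsky \cite{Nab} showed that there is no computable bound in terms of the number of simplexes.

A \emph{geometric triangulation} of a closed spherical, Euclidean or hyperbolic $n$-manifold $M$ is a simplicial triangulation whose simplexes lift to convex geodesic simplexes in the universal cover. Consider two of them, with $p$ and $q$ top dimensional simplexes and edges of length at most $\Lambda$. Kalelkar and Phanse \cite{KP} obtained the bound
$$2^{n+2}(n+1)!^{4+3m}\,pq(p+q),\qquad m>\mu_0\ln(\Lambda/\inj(M)),$$
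on the number of moves. Here $\mu_0$ is $n+1$, $2n+1$ or $n\cosh^{n-1}(\Lambda)+1$ when $M$ is Euclidean, spherical or hyperbolic respectively. For $n>4$ their moves relate only the $2^{n+1}$-th barycentric subdivisions, and for spherical $M$ they assume $\Lambda\le\pi/2$. Kalelkar and Raghunath \cite{KR} later treated cusped $3$-manifolds. Scull \cite{Scu} applied the bound to the homeomorphism problem, and showed that a $3$-dimensional triangulation with $t$ tetrahedra and a subdivision with $T$ tetrahedra are $O(tT)$ moves apart. We know of no later improvement of the displayed bound.

We write $d(K_1,K_2)$ for the least number of Pachner moves that take $K_1$ to a complex isomorphic to $K_2$. As in \cite{KP}, the intermediate triangulations are simplicial but need not be geometric. Our main result is the following.

\begin{theorem}\label{main}
For each $n\ge2$ there is a constant $C_n$ with the following property. Let $K_1$ and $K_2$ be geometric triangulations of a closed hyperbolic, spherical or Euclidean $n$-manifold $M$, with $p$ and $q$ many $n$-simplexes and with edges of length at most $\Lambda$. Then
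$$d(K_1,K_2)\le C_n\,(p+q)\,(1+\Lambda/r)^{\mu},$$
where
\begin{enumerate}
\item for $M$ hyperbolic, $\mu=1$ and $r=\min(\inj(M),1)$;
\item for $M$ spherical, $\mu=\lfloor (n-1)/2\rfloor$ and $r=\inj(M)$;
\item for $M$ Euclidean, $\mu=n-1$ and $r=\inj(M)$.
\end{enumerate}
If the moves are not allowed to remove common vertices of $K_1$ and $K_2$, then $C_n\,pq\,(1+\Lambda/r)^{2\mu}$ moves suffice.
\end{theorem}

Thus the cubic dependence on $p$ and $q$ becomes linear, and both the subdivisions and the restriction on $\Lambda$ disappear. In the hyperbolic case the dependence on $\Lambda$ drops from doubly exponential to linear. Mostow rigidity gives the following consequence.

\begin{corollary}
Let $K_1$ and $K_2$ be geometric triangulations of closed hyperbolic manifolds $M$ and $N$ of dimension $n\ge3$, with $p,q,\Lambda,r$ as above. Then $M$ and $N$ are isometric if and only if $d(K_1,K_2)\le C_n(p+q)(1+\Lambda/r)$.
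\end{corollary}

A move changes the number of $n$-simplexes by at most $n$, so linear growth in $p+q$ cannot be improved. In even dimensions the whole hyperbolic bound is optimal.

\begin{theorem}\label{sharp}
For each even $n\ge4$ there is $c_n>0$ such that the following holds. For every $R\ge1$ there is a closed hyperbolic $n$-manifold with pairs of geometric triangulations $K_1,K_2$, having $p+q$ arbitrarily large and $\Lambda/r\le R$, for which
$$d(K_1,K_2)\ge c_n\,(p+q)\,R.$$
Such pairs also exist in the flat torus $\R^n/\Z^n$.
\end{theorem}

One might still hope for a bound that is polynomial in $p+q$ and does not involve the geometry. This fails even on a fixed manifold.

\begin{theorem}\label{expo}
There are $c>0$, a geometric triangulation $K_0$ of $\R^4/\Z^4$, and geometric triangulations $K$ of $\R^4/\Z^4$ with an arbitrarily large number $p$ of $4$-simplexes, such that $d(K_0,K)\ge2^{cp}$.
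\end{theorem}

\begin{remark}
We do not know whether $\mu=1$ is possible for Euclidean manifolds of dimension at least $3$, or for spherical manifolds of odd dimension at least $5$. Our lower bounds say nothing about the dependence on $\Lambda/r$ in odd dimensions. We have not estimated $C_n$.
\end{remark}

\subsection{Outline of proof}
We first show that passing to a geometric subdivision costs a number of moves that is linear in the size of the subdivision. As in \cite{KP}, we star the cells one dimension at a time, using results on shellability from \cite{AB} and \cite{Lic}. The difficulty is that links need not be shellable. We subdivide a link until it is shellable, star the simplex, and then undo the subdivisions. The undoing takes place along simplexes with simpler links, so an induction applies.

The overlay of $K_1$ and $K_2$ can have about $pq$ cells. We avoid it by comparing each triangulation with a third decomposition of $M$, chosen so that a simplex meets few of its cells. In a Margulis tube the cells are thin plates stacked along the core.

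For the lower bounds, we close up a sequence of moves to a triangulated $(n+1)$-manifold whose $\rho$-invariant is nearly that of a Heisenberg nilmanifold. A manifold with large $\rho$-invariant needs many simplexes, by work of Cha \cite{Cha} in dimension three and of Lim and Weinberger \cite{LW} in general. The examples in Theorem \ref{expo} are modelled on the loops that give $SL_3(\Z)$ an exponential Dehn function \cite[Chapter 10]{Eps}.

\subsection{Organisation of paper}
Section \ref{linksec} realises stellar subdivisions by Pachner moves. Section \ref{subdivsec} treats general subdivisions and reduces Theorem \ref{main} to the existence of a suitable cell structure. Section \ref{cellsec} constructs this cell structure in each geometry. Section \ref{lowersec} proves Theorems \ref{sharp} and \ref{expo}.

\section{Links and stellar subdivisions}\label{linksec}

We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on $n$, and we call $f$ \emph{bounded} if $f\lesssim1$. For a simplicial complex $X$, let $\#X$ be the number of top dimensional simplexes and $\beta X$ the barycentric subdivision. The \emph{stellar subdivision} $s_AX$ at a simplex $A$ replaces $A\star\lk(A,X)$ by $a\star\del A\star\lk(A,X)$, where $a$ is a new vertex. If $\lk(A,X)=\del B$ for a simplex $B\notin X$, the \emph{Pachner move} $\kappa(A,B)$ replaces $A\star\del B$ by $\del A\star B$.

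A pure complex is \emph{shellable} if its top simplexes can be ordered so that each after the first meets the union of the earlier ones in a union of codimension one faces. Joins and links of shellable complexes are shellable. We need two further known facts.

\begin{theorem}[{\cite[Theorem A]{AB}}]\label{ABthm}
The second barycentric subdivision of a linear triangulation of a convex polytope is shellable.
\end{theorem}

\begin{lemma}[{\cite[Lemma 5.7]{Lic}}]\label{starring}
A shellable ball $D$ is changed to the cone $v\star\del D$ on a new vertex $v$ by $\#D$ Pachner moves $\kappa(A,B)$, each with $v\in B$.
\end{lemma}

Each of these moves absorbs the next simplex of the shelling into the cone. Only interior vertices of $D$ are removed. Since $v$ is new, the moves remain legal when $D$ is a top dimensional subcomplex of a manifold.

\begin{definition}
A \emph{geometric $k$-sphere} is a simplicial complex isomorphic to that of a complete simplicial fan in $\R^{k+1}$. We allow the empty sphere, with $k=-1$ and $\#\emptyset=1$.
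\end{definition}

Links in a geometric triangulation are geometric spheres. So are links in, and stellar subdivisions of, a geometric sphere. The next lemma is a variant of an argument in \cite[Section 2]{KP}.

\begin{lemma}\label{sphere}
If $S$ is a geometric $k$-sphere, then $\beta^{k+3}S$ is shellable.
\end{lemma}
\begin{proof}
Given a linear hyperplane, subdivide the fan barycentrically, placing the new ray of a cone in the hyperplane whenever the cone has rays strictly on both sides. Each new cone then lies in one closed half-space. Doing this for the $k+1$ coordinate hyperplanes realises $S'=\beta^{k+1}S$ as a fan that refines the orthants. Hence $0\star S'$ is a linear triangulation of the cross-polytope. By Theorem \ref{ABthm} its second barycentric subdivision is shellable. So is the link of $0$ in that subdivision, which is isomorphic to $\beta^2S'$.
\end{proof}

\begin{theorem}\label{stellar}
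Let $A$ be a simplex of positive dimension in a closed combinatorial $n$-manifold $X$. Suppose that $\lk(A,X)=E\star S$, where $E$ is a shellable sphere and $S$ is a geometric sphere. Then $X$ is changed to $s_AX$ by $\lesssim\#E\cdot\#S$ Pachner moves, none of which removes a vertex of $X$.
\end{theorem}
\begin{proof}
We use induction on $k=\dim S$. If $S$ is shellable, which is automatic for $k\le0$, apply Lemma \ref{starring} to the ball $A\star E\star S$. This ball has no interior vertices.

In general choose a sequence $S=S_0,\dots,S_l=\beta^{k+3}S$ with $S_{i+1}=s_{\tau_i}S_i$ and $\dim\tau_i\ge1$. Put $L_i=\lk(\tau_i,S_i)$, a geometric sphere of dimension less than $k$. Since $\#S_{i+1}\ge\#S_i+\#L_i$, we have
$$\sum_i\#L_i\le\#S_l\lesssim\#S.$$
Define $X_0=X$ and $X_{i+1}=s_{A\star\tau_i}X_i$, so that $\lk(A,X_i)=E\star S_i$. Let $a$ be the vertex introduced by $s_A$. Then
$$s_AX_{i+1}=s_{a\star\tau_i}(s_AX_i).$$
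Indeed, both sides replace each top simplex $A\star\tau_i\star R$ of $X_i$ by $f\star\del A\star(\tau_i\cup a\star\del\tau_i)\star R$, where $f$ is the other new vertex. Both act as $s_A$ on the remaining simplexes.

We now follow the route
$$X_0,\ X_1,\ \dots,\ X_l,\ s_AX_l,\ \dots,\ s_AX_1,\ s_AX_0.$$
The link of $A\star\tau_i$ in $X_i$ is $E\star L_i$. The link of $a\star\tau_i$ in $s_AX_i$ is $(\del A\star E)\star L_i$. By induction, the two steps with index $i$ cost $\lesssim\#E\cdot\#L_i$ moves. The middle step costs $\#E\cdot\#S_l$ moves, because $S_l$ is shellable by Lemma \ref{sphere}. Summing gives the bound. The vertices of $X$ are present throughout each step, in whichever direction it is taken.
\end{proof}

\begin{corollary}\label{bary}
A geometric triangulation $K$ is changed to $\beta K$ by $\lesssim\#K$ moves, none of which removes a vertex of $K$.
\end{corollary}
\begin{proof}
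We reach $\beta K$ by stellar subdivisions through geometric triangulations. By Theorem \ref{stellar}, each costs a bounded multiple of the number of $n$-simplexes it adds. The total number added is less than $(n+1)!\,\#K$.
\end{proof}

\begin{lemma}\label{join}
Let $D\star S$ be an $n$-dimensional subcomplex of a closed combinatorial $n$-manifold, where $D$ is a shellable ball of positive dimension and $S$ is a geometric sphere. Then $D\star S$ can be replaced by $v\star\del D\star S$ using $\lesssim\#D\cdot\#S$ moves. Of the original vertices, only those interior to $D$ are removed.
\end{lemma}
\begin{proof}
Join each move of Lemma \ref{starring} with $S$. This changes a complex $X$ to a complex $X'$ by replacing $A\star\del B\star S$ with $\del A\star B\star S$. The simplex $B$ is not in $X$, because it contains $v$ and is new to the current triangulation of $D$. We have $\lk(A,X)=\del B\star S$ and $\lk(B,X')=\del A\star S$. Moreover $s_AX=s_BX'$, where a stellar subdivision at a vertex only renames it. By Theorem \ref{stellar}, the passage from $X$ to $X'$ costs $\lesssim\#S$ moves. It removes an old vertex only when $A$ is that vertex.
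\end{proof}

\section{Common geometric subdivisions}\label{subdivsec}

Write $M=\wM/\Gamma$, where $\wM$ is the model space. A \emph{polytope} in $\wM$ is the convex hull of finitely many points, which in the spherical case must lie in an open hemisphere. The Klein model or the gnomonic projection identifies it with a Euclidean polytope. The interior of a polytope always means its relative interior.

\begin{definition}
A \emph{cell structure} $\cC$ on $M$ is a $\Gamma$-invariant family of polytopes in $\wM$, called cells, with finitely many orbits, such that:
\begin{enumerate}
\item the interiors of the cells partition $\wM$;
\item each cell is a union of interiors of cells;
\item each cell projects injectively to $M$.
\end{enumerate}
A \emph{chain} is a set of cells totally ordered by inclusion. A cell structure $\cC'$ \emph{subdivides} $\cC$ if the interior of each cell of $\cC'$ lies in the interior of a cell of $\cC$.
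\end{definition}

A face of a cell may consist of many cells. Coning the cells from interior points, in order of increasing dimension, gives a geometric triangulation $\beta\cC$ of $M$. Its simplexes correspond to the orbits of chains. We regard a geometric triangulation as a cell structure by lifting it.

\begin{theorem}\label{subdiv}
If $\cC'$ subdivides $\cC$, then $\beta\cC'$ and $\beta\cC$ are related by $\lesssim\#\beta\cC'$ moves, during which every vertex of $\cC$ remains present.
\end{theorem}
\begin{proof}
By Corollary \ref{bary} we may pass from $\beta\cC'$ to $T_n=\beta^3\cC'$. Let $\alpha P$ be the restriction of $T_n$ to a cell $P$ of $\cC$. It is a shellable ball by Theorem \ref{ABthm}.

Following \cite{KP}, let $T_j$ be the geometric triangulation that agrees with $T_n$ on the cells of $\cC$ of dimension at most $j$, and in which each higher cell is coned from an interior point. Then $T_0=\beta\cC$.

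For a $j$-cell $P$, let $S_P$ be the complex of chains of cells that strictly contain $P$. It is the link in $T_j$ of each $j$-simplex of $\alpha P$, so it is a geometric sphere. The subcomplexes $\alpha P\star S_P$ partition the $n$-simplexes of $T_j$. Replacing each by $v_P\star\del(\alpha P)\star S_P$ gives $T_{j-1}$. By Lemma \ref{join} this takes $\lesssim\#T_j$ moves and removes no vertex of $\cC$. Finally $\#T_{j-1}\le(j+1)\#T_j$, so $\#T_j\lesssim\#T_n\lesssim\#\beta\cC'$ for every $j$.
\end{proof}

Two cell structures have a common subdivision $\cC\wedge\cC'$. Its cells are the intersections $P\cap P'$ of cells whose interiors meet.

\begin{definition}
Let $K$ be a geometric triangulation. We denote by $\nu(K,\cC)$ the number of $\Gamma$-orbits of pairs consisting of a lifted $n$-simplex $\sigma$ of $K$ and a chain of $\cC$ whose smallest cell meets $\sigma$.
\end{definition}

\begin{lemma}\label{overlay}
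We have $d(K,\beta\cC)\lesssim\nu(K,\cC)$.
\end{lemma}
\begin{proof}
A maximal chain of $K\wedge\cC$ has the form $(\sigma_i\cap P_i)_{0\le i\le n}$. Here the $\sigma_i$ are weakly increasing faces of the $n$-simplex $\sigma_n$, the $P_i$ are weakly increasing cells of $\cC$, and $P_0$ meets $\sigma_n$. Hence $\#\beta(K\wedge\cC)\lesssim\nu(K,\cC)$. Also $\#K\le\nu(K,\cC)$. Now pass from $K$ to $\beta K$, then to $\beta(K\wedge\cC)$, and then to $\beta\cC$, using Corollary \ref{bary} and Theorem \ref{subdiv}.
\end{proof}

A geometric triangulation remains one, with the same combinatorics, when its vertices are moved slightly. The next result is proved in Section \ref{cellsec}.

\begin{theorem}\label{reference}
In the setting of Theorem \ref{main}, after an arbitrarily small perturbation of $K_1$ and $K_2$, there is a cell structure $\cC$ with
$$\nu(K_i,\cC)\lesssim\#K_i\cdot(1+\Lambda/r)^\mu\qquad(i=1,2).$$
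\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The first bound follows by applying Lemma \ref{overlay} to both triangulations, with $\cC$ as in Theorem \ref{reference}.

For the second, let $I$ be the number of orbits of pairs of lifted $n$-simplexes of $K_1$ and $K_2$ whose interiors meet. Then $\#\beta(K_1\wedge K_2)\lesssim I$. By Corollary \ref{bary} and Theorem \ref{subdiv}, we can go from $K_1$ to $K_2$ through $\beta(K_1\wedge K_2)$ in $\lesssim I$ moves, keeping all common vertices.

It remains to estimate $I$. A sufficiently small perturbation does not decrease $I$, so we may use the perturbed triangulations. Choose a representative of each orbit of $n$-cells of $\cC$. Each pair counted by $I$ has a translate in which both simplexes meet one representative. At most $\nu(K_i,\cC)$ lifted $n$-simplexes of $K_i$ meet a representative. So $I\le\nu(K_1,\cC)\,\nu(K_2,\cC)$, which gives the second bound.
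\end{proof}

\section{Cell structures in constant curvature geometries}\label{cellsec}

A \emph{tiling} of Euclidean or hyperbolic space is a locally finite cover by top dimensional polytopes with disjoint interiors. The tiles need not meet face to face.

\begin{lemma}\label{tiling}
Given a tiling and a point $x$, let $F(x)$ be the intersection, over all tiles containing $x$, of their smallest faces containing $x$. The interiors of the polytopes $F(x)$ partition the space. Each $F(x)$, and each face of a tile, is a union of such interiors.
\end{lemma}
\begin{proof}
Work in the Klein model in the hyperbolic case. The interior of $F(x)$ is the intersection of the interiors of the faces that define it, since these all contain $x$. Let $y$ lie in this interior. The tiles containing $x$ have the same tangent cones at $y$ as at $x$, so they cover a neighbourhood of $y$. Hence no other tile contains $y$, and $F(y)=F(x)$. This gives the partition. If a face of a tile contains a point $y$, then it contains $F(y)$. This gives the last statement.
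\end{proof}

\begin{lemma}\label{cover}
Let $M$ be Euclidean or hyperbolic. Let $\mathcal U$ be a $\Gamma$-invariant cover of $\wM$ by $n$-polytopes that project injectively to $M$, with finitely many orbits. Suppose that the orbits are ordered so that each member meets a bounded number of earlier members, and that each member has a bounded number of facets. Then there is a cell structure such that, for every set $Z\subset\wM$, the number of chains whose smallest cell meets $Z$ is at most a bounded multiple of the number of members of $\mathcal U$ meeting $Z$.
\end{lemma}
\begin{proof}
Cut each member along the facet hyperplanes of the earlier members that meet it, and discard the pieces that lie in an earlier member. The remaining pieces form an invariant tiling. Each member contributes a bounded number of tiles, each with a bounded number of faces. Take the cell structure given by Lemma \ref{tiling}.

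Suppose that all cells of a chain contain $x\in Z$, and let $U$ be the last member containing $x$. Every tile containing $x$ comes from $U$ or from an earlier member that meets $U$. Every cell containing $x$ is an intersection of faces of these tiles. So $U$ determines the chain up to a bounded number of choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reference}]
Throughout, $\sigma$ is a lifted $n$-simplex of $K_1$ or $K_2$. Its diameter is at most $\Lambda$, except in the spherical case with $\Lambda>\pi/2$, where it is at most $2\Lambda$ (see \cite[Section 4]{KP}).

\medskip
\emph{Case I: $M$ is Euclidean.}
Put $\delta=r/(2\sqrt n)$ and lift a maximal $\delta$-separated subset of $M$. Place cubes of side $2\delta$ equivariantly around its points. They cover $\wM$ and project injectively, and each meets a bounded number of others. So Lemma \ref{cover} applies.

By Bieberbach's theorem, the translations have bounded index in $\Gamma$. Some nontrivial element moves a point by $2r$, so a bounded power of it is a nontrivial translation of length $\lesssim r$. As $\sigma$ projects injectively, its inradius is $\lesssim r$. The reciprocal of the inradius is the sum of the reciprocals of the altitudes, so some altitude is $\lesssim r$. Thus $\sigma$ lies in a box with one side $\lesssim r$ and the others at most $\Lambda$. It therefore meets $\lesssim(1+\Lambda/r)^{n-1}$ cubes.

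\medskip
\emph{Case II: $M$ is hyperbolic.}
Let $\alpha$ be the axis of a nontrivial element of $\Gamma$. Its stabiliser $\Gamma_\alpha$ is infinite cyclic, with a generator of translation length $\ell_\alpha\ge2r$. Let $T_\alpha(t)$ be the set of points moved less than $t$ by some nontrivial element of $\Gamma_\alpha$. By the Margulis lemma there is $\delta=\delta(n)\in(0,1)$ such that the sets $T_\alpha(7\delta)$ are pairwise disjoint. Fix $\delta'=\delta'(n)>0$ such that a ball of radius $\delta$ contains a simplex that contains the concentric ball of radius $\delta'$. Write $P(x)$ for such a simplex centred at $x$.

We cover $\H^n$ by polytopes of two kinds. First take a maximal $\Gamma$-invariant $\delta'$-separated subset of the complement of $\bigcup_\alpha T_\alpha(3\delta)$, and choose the simplexes $P(x)$ at its points equivariantly. We call these \emph{thick} simplexes. They cover that complement and project injectively.

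Next take one axis $\alpha$ from each of the finitely many orbits with $T_\alpha(3\delta)\neq\emptyset$. Cut $\H^n$ into closed slabs $S_j$, $j\in\Z$, by hyperplanes orthogonal to $\alpha$ at intervals of $\ell_\alpha/2$. For $j=0,1$ choose a maximal $\delta'$-separated subset of the relatively compact set $S_j\cap T_\alpha(3\delta)$, and form the polytopes $S_j\cap P(x)$ at its points. We call these polytopes and their $\Gamma$-translates \emph{plates}.

The plates of $\alpha$ cover $T_\alpha(3\delta)$ and lie in $T_\alpha(5\delta)$. So plates of different axes are disjoint. Also, a plate projects injectively, because a generator of $\Gamma_\alpha$ shifts the slabs by two.

Order the thick simplexes before the plates. Each member meets a bounded number of thick simplexes, since their centres are separated. A plate meets only plates of its own slab and the two adjacent slabs, and within each slab the centres are separated. So Lemma \ref{cover} applies.

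By thinness of triangles and induction on dimension, $\sigma$ lies within a bounded distance of its edges. Hence $\sigma$ is covered by $\lesssim1+\Lambda$ sets $Z$ of diameter at most $\min(\Lambda,\delta)$. Each $Z$ meets a bounded number of thick simplexes. If it meets a plate of $\alpha$ then $Z\subset T_\alpha(7\delta)$, so this happens for at most one axis. Projection to $\alpha$ is $1$-Lipschitz, so $Z$ meets at most $2+\min(\Lambda,1)/r$ slabs. It meets a bounded number of plates in each. The number of members meeting $\sigma$ is therefore
$$\lesssim(1+\Lambda)\bigl(1+\min(\Lambda,1)/r\bigr)\lesssim1+\Lambda/r .$$

\medskip
\emph{Case III: $M$ is spherical.}
We use the radial projection of the boundary of a $\Gamma$-invariant polytope
$$Q=\{x\in\R^{n+1}:\langle x,v\rangle\le1\text{ for all }v\in V\},$$
where $V$ is a finite invariant set of unit vectors. Its faces may fail to project injectively to $M$. We first estimate $\nu$ for these faces and correct this at the end.

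By Jordan's theorem, $\Gamma$ has an abelian subgroup $A$ of bounded index. Since $A$ acts freely, it is cyclic, say of order $N$. If $N\le2$, take $V=\Gamma\cdot\{\pm e_i\}$. Then $Q$ has a bounded number of chains, so $\nu(K_i,Q)\lesssim\#K_i$.

Suppose $N\ge3$. Then $\R^{n+1}=\mathbb C^k$, where $A$ acts faithfully by rotations on each coordinate. In particular $r\le\pi/N$ and $\mu=k-1$. Let $V$ be the $\Gamma$-orbit of the $N$-th roots of unity on the $k$ coordinate axes. It is a union of the vertex sets of a bounded number of regular $N$-gons, and $Q$ lies in the ball of radius $2\sqrt k$.

Let a unit vector $x$ lie over the facet of $v\in V$, and consider one of the polygons containing $v$. The projection of $x$ to its plane has length at least $1/(2\sqrt k)$ and makes an angle at most $\pi/N$ with $v$. It follows that the cone over $\sigma$ meets $m\lesssim1+\Lambda N$ facets of $Q$.

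We use the following form of the Upper Bound Theorem \cite[Chapter 8]{Zie}: a $D$-polytope with $m$ facets has $O_D(m^{\lfloor D/2\rfloor})$ chains of faces. (Pulling the vertices of the polar polytope makes it simplicial and does not decrease the number of maximal chains.) Perturb $K_i$ so that no hyperplane spanned by a facet of a lifted simplex contains a vertex of $Q$. The pairs counted by $\nu(K_i,Q)$ are then of two types.

Suppose first that the smallest face of the chain lies over the interior of $\sigma$. The chain then determines $\sigma$. As $Q$ has $\lesssim N^k$ chains and $\Gamma$ permutes them freely, there are $\lesssim N^{k-1}$ orbits of such pairs. The map $z\mapsto(|z_1|,\dots,|z_k|)$ is $A$-invariant and $1$-Lipschitz, and it takes $S^n$ onto an orthant of $S^{k-1}$. So this orthant is covered by $\lesssim\#K_i$ sets of diameter at most $2\Lambda$. Hence $1\lesssim\#K_i\cdot\Lambda^{k-1}$, and $N^{k-1}\lesssim\#K_i\cdot(\Lambda N)^{k-1}$.

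Otherwise every face in the chain meets the cone over a fixed facet of $\sigma$. Let $\Pi$ be the hyperplane that this facet spans. Since $\Pi$ avoids the vertices of $Q$, intersecting with $\Pi$ takes such chains injectively to chains of the $n$-polytope $Q\cap\Pi$. Only the $m$ inequalities found above can be equalities on these faces. Delete the other inequalities and intersect with a large simplex. The chains remain distinct, so there are $\lesssim m^{\lfloor n/2\rfloor}=m^{k-1}$ of them for each $\sigma$. Together the two types give $\nu(K_i,Q)\lesssim\#K_i\cdot(1+\Lambda/r)^{k-1}$.

Finally, for either choice of $V$, truncate all faces of $Q$ equivariantly in order of increasing dimension, using very shallow cuts. We obtain a simple polytope $Q'$ whose facets correspond to the proper faces of $Q$ and whose faces correspond to chains. Each face of $Q'$ lies as close as we wish to the smallest member of its chain. Thus $\nu(K_i,Q')\lesssim\nu(K_i,Q)$. The group $\Gamma$ permutes the proper faces of $Q$ freely, since a stabiliser would fix a centroid. So a facet of $Q'$ and a nontrivial translate of it correspond to distinct faces of the same dimension, and are disjoint. The radial projection of $\del Q'$ is the required cell structure.
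\end{proof}

\section{Lower bounds}\label{lowersec}

In this section $n=2k\ge4$. A triangulation of an $(n+1)$-manifold is now allowed to be any gluing of simplexes along faces, since two barycentric subdivisions make such a gluing simplicial.

Let $Y$ be a closed oriented PL $(n+1)$-manifold and let $\chi\in H^1(Y;\Z/3)$. We denote the associated triple cover by $\widehat Y$ and its deck transformation by $g$. Some number $j\ge1$ of copies of $(Y,\chi)$ bounds a pair $(X,\chi)$. The \emph{$\rho$-invariant} is $\rho(Y)=\frac1j\Sign(g,\widehat X)$, where $\Sign$ is the equivariant signature \cite[Sections 6 and 7]{AS}. It changes sign with the orientation, and it is invariant under orientation preserving homeomorphisms that respect $\chi$ \cite[Section 14B]{Wal}. Write $b$ for the sum of the rational Betti numbers. If $(X,\chi)$ has boundary $Y_1\sqcup\dots\sqcup Y_l$, the definition gives
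\begin{equation}\label{betti}
|\rho(Y_1)+\dots+\rho(Y_l)|\le b(\widehat X).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{LW}}]\label{LWthm}
If $Y$ has a triangulation with $t$ top dimensional simplexes, then $|\rho(Y)|\lesssim t$.
\end{theorem}

The integer Heisenberg group consists of the affine maps
$$(x,y,z)\mapsto(x+a,\ y+a',\ z+c+a\cdot y),\qquad a,a'\in\Z^k,\ c\in\Z,$$
of $\R^k\times\R^k\times\R$. Let $s_1,\dots,s_n$ be positive integers with $s_1,\dots,s_k$ divisible by $3$. Let $H=H(s_1,\dots,s_n)$ be the quotient of $\R^{n+1}$ by the subgroup where $(a,a')\in\prod s_i\Z$. On this subgroup $c\bmod3$ is a homomorphism, and we take it as $\chi$.

\begin{lemma}\label{heis}
We have $s_1\cdots s_n\lesssim|\rho(H)|+1$.
\end{lemma}
\begin{proof}
The cover $\widehat H$ is a principal $\R/3\Z$-bundle over $T=\R^n/\prod s_i\Z$, with connection form $dz-x\cdot dy$. Its Euler class is $e=\pm\frac13\sum dx_i\wedge dy_i$, so $|\langle e^k,[T]\rangle|=k!\,3^{-k}s_1\cdots s_n$. The map $g$ extends to the associated disc bundle $D$ as rotation through $2\pi/3$, with fixed set $T$. Since $T$ is parallelisable, the $G$-signature theorem \cite[Section 7]{AS} gives
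$$\pm\rho(H)=\Sign(g,D)-\langle\coth(e+\pi i/3),[T]\rangle .$$
The first term has modulus at most $2^n$. The second has modulus
$$3^{-k}\,|\cot^{(k)}(\pi/3)|\,s_1\cdots s_n.$$
The derivative is nonzero, because $(-1)^k\cot^{(k)}$ is a nonzero polynomial in $\cot$ with nonnegative coefficients.
\end{proof}

We have no control over the homeomorphism that a sequence of moves induces. The next lemma shows that this does not matter.

\begin{lemma}\label{maptori}
Let $M$ be a closed oriented hyperbolic $n$-manifold or the $n$-torus, and fix $\chi\in H^1(M;\Z/3)$. There is a constant, depending only on $M$ and $\chi$, that bounds $|\rho|$ for all mapping tori of orientation preserving PL homeomorphisms of $M$ and all extensions of $\chi$ over them.
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the group of orientation preserving PL homeomorphisms of $\widehat M$ that commute with $g$. Each mapping torus with an extension of $\chi$ arises from some $f\in\mathcal G$. Call its invariant $\phi(f)$. Applying \eqref{betti} to an $M$-bundle over a pair of pants gives
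$$|\phi(ff')-\phi(f)-\phi(f')|\le3\,b(\widehat M).$$
So $\phi$ is a quasimorphism.

If $f$ is in the kernel of $\mathcal G\to\mathrm{Out}(\pi_1M)$, the mapping torus is homotopy equivalent to $M\times S^1$. This is a closed nonpositively curved manifold of dimension at least $5$, so the two are homeomorphic by the theorem of Farrell and Jones \cite{FJ}. Hence $\phi$ takes finitely many values on the kernel. Up to a uniformly bounded error, $\phi$ therefore descends to a quasimorphism on the image of $\mathcal G$.

For hyperbolic $M$ the image is finite, by Mostow rigidity. For the torus it has finite index in $SL_n(\Z)$. Every quasimorphism on a lattice in $SL_n(\R)$, $n\ge3$, is bounded \cite{BM}.
\end{proof}

Suppose that $H$ is presented as a quotient of $Q\times F$, where $Q$ is a box, $F$ is a torus, and opposite sides are identified. Removing the interior of a slightly smaller copy of $Q\times F$ leaves a manifold $Z$, so that
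$$H=Z\cup(Q\times F),\qquad\del Z=\del Q\times F.$$
Now $Z$ is the mapping cylinder of $\del Q\times F\to H$. So if $J$ triangulates $\del Q\times F$ and makes the identifications simplicial, then $Z$ has a triangulation with $\lesssim\#J$ simplexes and boundary $J$. Write $\del Q=E\cup E'$ as a union of two balls along their boundaries.

\begin{lemma}\label{gluing}
Let $M$ and $\chi$ be as in Lemma \ref{maptori}, and let $K_0$ be a PL triangulation of $M$. Suppose that $Z$ is triangulated with $t$ top dimensional simplexes. Suppose also that $E\times F$ is a subcomplex of $\del Z$, identified with a subcomplex $U$ of $K_0$ so that the two classes $\chi$ agree. Let $K$ be a simplicial complex obtained from $K_0$ by replacing $U$ with $E'\times F$. Then
$$s_1\cdots s_n\lesssim d(K_0,K)+t+C_0,$$
where $C_0$ depends only on $M$, $\chi$ and $K_0$.
\end{lemma}
\begin{proof}
Let $W$ be obtained by gluing $Z$ to $M\times[0,1]$ along $U\times1$. It has a triangulation with $\lesssim t+\#K_0$ simplexes and boundary $K_0\sqcup K$. Let $W'$ be obtained in the same way from $Q\times F$ in place of $Z$. It has the same boundary, and it is PL homeomorphic to $M\times[0,1]$.

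Take a shortest sequence of moves from $K$ to a copy of $K_0$. Start with $K\times[0,1]$ and attach one $(n+1)$-simplex for each move. This gives a product cobordism $V$ from $K$ to $K_0$ with $\lesssim d(K_0,K)+t+\#K_0$ simplexes. Put
$$Y=W\cup V,\qquad Y'=W'\cup V.$$
Then $Y'$ is a mapping torus of $M$.

The PL homeomorphisms that preserve both $\chi$ and the orientation form a subgroup of finite index among all PL homeomorphisms of $M$. For each coset, fix a triangulated product with both ends $K_0$ that realises a representative. After adding one of these finitely many products to $V$, we may assume that $Y'$ is oriented and that $\chi$ extends over it.

Now glue $Y'\times[0,1]$ to $H\times[0,1]$ along their copies of $Q\times F\times1$. The result is an oriented manifold $X$ with boundary $Y'\sqcup H\sqcup Y$, for suitable orientations. The two classes $\chi$ agree on $Q\times F$, so they extend over $X$. By Mayer--Vietoris, $b(\widehat X)$ is bounded in terms of $M$ and $\chi$. So \eqref{betti} and Lemma \ref{maptori} give $|\rho(H)|\le|\rho(Y)|+C_0$. Apply Theorem \ref{LWthm} to $Y$ and Lemma \ref{heis} to $H$.
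\end{proof}

\begin{proof}[Proof of Theorem \ref{expo}]
Take $H=H(N,N,1,1)$ with $N$ divisible by $3$. Let $Q=[0,N]^2$ in the $x$-coordinates, and let $F=\R^3/\Z^3$ in the coordinates $(y_1,y_2,z)$. Opposite sides are identified by the commuting elements $u_i(y,z)=(y,z+Ny_i)$ of $SL_3(\Z)$, $i=1,2$.

Fix a finite symmetric generating set $\Sigma$ of $SL_3(\Z)$ that contains $1$, and a geometric triangulation $T$ of $F$. For each $h\in\Sigma$ fix a linear triangulation $T_h$ of $[0,1]\times F$ with ends $T$ and $hT$. To construct it, put a common subdivision of $T$ and $hT$ at level $1/2$, and cone the prisms on either side in order of increasing dimension. Given a word $u=h_1\cdots h_l$, stack the blocks $h_1\cdots h_{j-1}T_{h_j}$ for $j=1,\dots,l$. This gives a linear triangulation of an interval times $F$, with ends $T$ and $uT$ and with $\lesssim l$ simplexes.

Elementary matrices with entry $N$ have word length $O(\log N)$ in $SL_3(\Z)$ \cite{LMR}. Choose such words for $u_1$ and $u_2$, beginning with the letter $1$. Put their stacks over the sides $x_2=0$ and $x_1=0$ of $Q$ respectively. Over the opposite sides put the images of these stacks under $u_2$ and $u_1$. Since $u_1u_2=u_2u_1$, the four sides fit together. We get a triangulation $J$ of $\del Q\times F$ that makes the identifications simplicial, with $\#J\lesssim\log N$. Let $E$ be the arc under the first block of the side $x_2=0$. This block is a copy of $T_1$.

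Let $K_0$ consist of three copies of $T_1$ arranged around $M=(\R/\Z)\times F$. Let $U$ be one of them, and let $\chi=dz\bmod3$. Compress the blocks over $E'$ in the interval direction so that they fill $U$. This gives a geometric triangulation $K$ with $p\lesssim\log N$. Lemma \ref{gluing} gives
$$N^2\lesssim d(K_0,K)+\log N+C_0,$$
with $C_0$ independent of $N$. Letting $N\to\infty$ proves the theorem.
\end{proof}

For Theorem \ref{sharp} we need hyperbolic manifolds with a suitable short geodesic.

\begin{lemma}\label{short}
There are closed oriented hyperbolic $n$-manifolds $M$ with arbitrarily small systole, realised by a closed geodesic $\gamma$ whose holonomy is a pure translation and such that $\chi(\gamma)=1$ for some $\chi\in H^1(M;\Z/3)$.
\end{lemma}
\begin{proof}
Belolipetsky and Thomson \cite[Section 2]{BT} construct compact hyperbolic $n$-manifolds $M_0$ with totally geodesic boundary that contain arbitrarily short geodesic arcs orthogonal to the boundary at both ends. Let $\alpha$ be a shortest such arc in $M_0$, of length $\ell/2$. A lift of $\alpha$ joins two boundary hyperplanes, with reflections $\theta_0\ne\theta_1$.

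The group generated by $\pi_1M_0$, $\theta_0$ and $\theta_1$ is finitely generated and linear, hence residually finite. So it has an orientation preserving normal subgroup of finite index that contains neither $\theta_0\theta_1$ nor any nontrivial element of $\pi_1M_0$ of translation length at most $\ell$. Replace $M_0$ by the corresponding finite cover. No element of the subgroup conjugates $\theta_0$ to $\theta_1$, so $\alpha$ now joins different boundary components.

Let $M$ be the double of $M_0$ and $\gamma$ the double of $\alpha$. The holonomy of $\gamma$ is the pure translation $\theta_0\theta_1$. A closed geodesic that lies in one half of $M$ is longer than $\ell$. Any other closed geodesic contains two arcs running from $\del M_0$ to $\del M_0$, so it has length at least $\ell$. Finally $\gamma$ crosses a component of $\del M_0$ exactly once, and the dual class of this component gives $\chi$.
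\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $R$ is bounded, compare a triangulation with edges shorter than $r$ with its repeated barycentric subdivisions. We may therefore assume that $R$ is large.

\medskip
\emph{Step 1: a triangulation of $\del Q\times F$.}
Fix a $\Z^n$-periodic linear triangulation $\mathcal B$ of $\R^n$ that subdivides the unit cubes. Consider the prisms $\tau\times[0,1]$, where $\tau\subset[0,1]^n$ is an $n$-simplex of $\mathcal B$. Their images under the Heisenberg group tile $\R^{n+1}$. Apply Lemma \ref{tiling} and subdivide barycentrically three times, using centroids. This gives an invariant linear triangulation $\mathcal T$, depending only on $n$, which stays simplicial modulo $z\mapsto z+1$. The preimage of any subcomplex of $\mathcal B$ is a full subcomplex of $\mathcal T$.

Let $s$ be a multiple of $6$ and let $m\ge1$. Put
$$H=H(s,\dots,s,m),\quad E=[-s/2,s/2]^{n-1},\quad Q=E\times[0,m],\quad F=\R/\Z.$$
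The last coordinate of $Q$ is $y_k$, and the coordinate on $F$ is $z$. We identify $E$ with $E\times0$, so that $E'=(\del E\times[0,m])\cup(E\times m)$. Let $J$, $G_0$ and $G_m$ be the triangulations that $\mathcal T$ induces over $\del Q$, $E$ and $E'$. Then
$$m\le\#G_m\le\#J\lesssim ms^{n-2}+s^{n-1}.$$
Each lifted simplex over $Q$ is the image of one of a bounded number of simplexes under a group element with $|a|\lesssim s$. So $z$ varies by $\lesssim s$ on it, however large $m$ is.

\medskip
\emph{Step 2: a linear realisation of $G_m$.}
Send each vertex $(w,j)$ of $\mathcal B$ in $E'$ to $2^{-j}w\in E$, and extend affinely over the simplexes of $\mathcal B$. On the vertices of $\del E\times[j,j+1]$ this agrees with the projective map $(w,u)\mapsto2^{-j}w/(1+u-j)$. So that layer is mapped homeomorphically onto the shell between $2^{-j}\del E$ and $2^{-j-1}\del E$. The top face $E\times m$ is mapped onto $2^{-m}E$.

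Keeping the coordinate $z$, we realise $G_m$ as a linear triangulation of $E\times F$. It agrees with $G_0$ on the boundary, and its edges have length $\lesssim s$. Put $h(w,z)=(w/2,z)$. Since $\mathcal T$ is invariant under unit translation in $y_k$, we have
\begin{equation}\label{shells}
G_m=L\cup h(L)\cup\dots\cup h^{m-1}(L)\cup h^m(G_0),
\end{equation}
where $L$ is the outermost shell.

\medskip
\emph{Step 3: placing $G_m$ in $M$.}
For the flat torus, shrink the $w$-coordinates by the factor $2s$ to embed $E\times F$ as a subset $U$ of $\R^n/\Z^n$, and take $\chi=dz\bmod3$.

In the hyperbolic case take $M$, $\gamma$ and $\chi$ from Lemma \ref{short}, where the length $\ell=2r$ of $\gamma$ is small in terms of $s$. In the projective model of $\H^n$ define
$$\Phi(w,z)=[\cosh\ell z:\sinh\ell z:\ell w].$$
This map conjugates $z\mapsto z+1$ to the holonomy of $\gamma$. It conjugates $h$ to the projective map $[\xi_0:\xi_1:\xi']\mapsto[\xi_0:\xi_1:\xi'/2]$. Replace each lifted simplex by the geodesic simplex spanned by the images of its vertices.

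In the Klein model magnified by $1/\ell$, the map $\Phi$ tends to the identity on compact sets as $\ell\to0$, up to the order of the coordinates. Also, $\Phi$ takes level sets of $z$ into disjoint hyperplanes, so simplexes with disjoint ranges of $z$ stay disjoint. By periodicity and stability under perturbation, the two complexes $G_0$ and $G_1$ become geometric triangulations of subsets of $\H^n/\langle\gamma\rangle$ once $\ell$ is small. They have the same boundary, so they triangulate the same set $U$. By \eqref{shells} and induction, every $G_m$ triangulates $U$ geometrically, with no further condition on $\ell$.

The set $U$ lies within distance $\lesssim\ell s$ of $\gamma$, so it embeds in $M$ by the Margulis lemma. In both geometries the edges of $G_m$ have length $\lesssim sr$.

\medskip
\emph{Step 4: conclusion.}
From now on $C_0$ denotes quantities independent of $m$. Cut the simplexes of any geometric triangulation of $M$ along the facet hyperplanes of the lifted simplexes of $G_0$ that they meet. Apply Lemma \ref{tiling} and subdivide repeatedly. Discarding the part inside $U$ leaves a geometric triangulation of the closure of $M\setminus U$. Its edges are shorter than $r$, and it induces a subdivision of $\del U$.

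The subcomplex $\del E\times F$ is full in $G_0$, in $G_m$ and in the triangulation of $Z$. So this subdivision extends over each of them by taking joins. Only simplexes meeting $\del E\times F$ are affected, so at most $C_0$ simplexes are added. We obtain geometric triangulations $K_0$ and $K$ of $M$, from $G_0$ and $G_m$ respectively, and $K_0$ does not depend on $m$. They satisfy
$$\Lambda/r\lesssim s,\qquad m\le p+q\lesssim ms^{n-2}+C_0.$$
Lemma \ref{gluing} gives
$$ms^{n-1}\lesssim d(K_0,K)+ms^{n-2}+C_0.$$
When $s$ is large in terms of $n$, it follows that $(p+q)s\lesssim d(K_0,K)$ for all sufficiently large $m$. Choose $s$ comparable to $R$ and small enough that $\Lambda/r\le R$. Letting $m\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{LMR}

\bibitem[AB]{AB} K. Adiprasito and B. Benedetti, \emph{Subdivisions, shellability, and collapsibility of products}, Combinatorica 37 (2017), 1--30.

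\bibitem[AS]{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. 87 (1968), 546--604.

\bibitem[BT]{BT} M. Belolipetsky and S. Thomson, \emph{Systoles of hyperbolic manifolds}, Algebr. Geom. Topol. 11 (2011), 1455--1469.

\bibitem[BM]{BM} M. Burger and N. Monod, \emph{Continuous bounded cohomology and applications to rigidity theory}, Geom. Funct. Anal. 12 (2002), 219--280.

\bibitem[Cha]{Cha} J. C. Cha, \emph{A topological approach to Cheeger--Gromov universal bounds for von Neumann $\rho$-invariants}, Comm. Pure Appl. Math. 69 (2016), 1154--1209.

\bibitem[Eps]{Eps} D. B. A. Epstein, J. Cannon, D. Holt, S. Levy, M. Paterson and W. Thurston, \emph{Word processing in groups}, Jones and Bartlett, 1992.

\bibitem[FJ]{FJ} F. T. Farrell and L. E. Jones, \emph{Topological rigidity for compact nonpositively curved manifolds}, Proc. Sympos. Pure Math. 54, Part 3 (1993), 229--274.

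\bibitem[KP]{KP} T. Kalelkar and A. Phanse, \emph{An upper bound on Pachner moves relating geometric triangulations}, arXiv:1902.02163.

\bibitem[KR]{KR} T. Kalelkar and S. Raghunath, \emph{Bounds on Pachner moves and systoles of cusped $3$-manifolds}, arXiv:2007.02781.

\bibitem[Lic]{Lic} W. B. R. Lickorish, \emph{Simplicial moves on complexes and manifolds}, Geom. Topol. Monogr. 2 (1999), 299--320.

\bibitem[LW]{LW} G. Lim and S. Weinberger, \emph{Bounds on Cheeger--Gromov invariants and simplicial complexity of triangulated manifolds}, arXiv:2301.08870.

\bibitem[LMR]{LMR} A. Lubotzky, S. Mozes and M. S. Raghunathan, \emph{The word and Riemannian metrics on lattices of semisimple groups}, Publ. Math. IH\'ES 91 (2000), 5--53.

\bibitem[Mij]{Mij} A. Mijatovi\'c, \emph{Simplifying triangulations of $S^3$}, Pacific J. Math. 208 (2003), 291--324.

\bibitem[Nab]{Nab} A. Nabutovsky, \emph{Geometry of the space of triangulations of a compact manifold}, Comm. Math. Phys. 181 (1996), 303--330.

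\bibitem[Pac]{Pac} U. Pachner, \emph{P.L. homeomorphic manifolds are equivalent by elementary shellings}, European J. Combin. 12 (1991), 129--145.

\bibitem[Scu]{Scu} J. Scull, \emph{The homeomorphism problem for hyperbolic manifolds I}, arXiv:2108.00779.

\bibitem[Wal]{Wal} C. T. C. Wall, \emph{Surgery on compact manifolds}, 2nd ed., American Mathematical Society, 1999.

\bibitem[Zie]{Zie} G. M. Ziegler, \emph{Lectures on polytopes}, Springer, 1995.

\end{thebibliography}

\end{document}
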